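# A short proof of well-posedness for the logarithmic Schrödinger equation with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Zhai proved that the logarithmic Schrödinger equation with saturated multiplicative Lévy noise is globally well posed in the energy space. We give a short proof of their theorem, under a weaker hypothesis on the noise coefficient. Itô's formula for the square of the $L^2$ norm yields a stability estimate and a continuity equation that contains no noise. These give existence, uniqueness and the $H^1$ bound. The Orlicz bound then follows path by path from a deterministic inequality.

## 1. Introduction

### 1.1. Setting and statement

Fix $d,m\ge1$, $0<T<\infty$ and $\lambda\in\mathbb R$. On $L^2=L^2(\mathbb R^d;\mathbb C)$ we write $\|\cdot\|$ for the norm and $(\varphi,\psi)=\operatorname{Re}\int\bar\varphi\psi$.

Let $B=\{z\in\mathbb R^m:0<|z|\le1\}$. On a filtered probability space satisfying the usual conditions, let $\tilde N$ be a compensated Poisson random measure with intensity $dt\,\nu(dz)$, where $\int_B|z|^2\,d\nu<\infty$. Put $L(t)=\int_0^t\int_Bz\,\tilde N(ds,dz)$. Let $\gamma\in C^1([0,\infty);\mathbb R^m)$ satisfy
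$$
|\gamma(s)|+s|\gamma'(s)|\le K\qquad(s\ge0). \tag{1}
$$
We study the Marcus equation
$$
du=i\big(\Delta u+f(u)\big)\,dt-i\sum_{j=1}^m\gamma_j(|u|^2)\,u\diamond dL_j,\qquad f(y)=\lambda y\log|y|^2,\quad f(0)=0 .
$$
Its meaning is as follows. Let $\Phi(z,\cdot)$ be the time-one map of $\dot y=-i\,(z\cdot\gamma(|y|^2))\,y$ in $\mathbb C$, and set
$$
G(z,y)=\Phi(z,y)-y,\qquad H(z,y)=G(z,y)+i\,(z\cdot\gamma(|y|^2))\,y,\qquad b(y)=\int_BH(z,y)\,\nu(dz).
$$
The equation is
$$
u(t)=u_0+\int_0^t\big(i\Delta u+if(u)+b(u)\big)\,ds+\int_0^t\!\!\int_BG(z,u(s-))\,\tilde N(ds,dz). \tag{E}
$$

The energy space is $W=\{\varphi\in H^1:|\varphi|^2\log|\varphi|^2\in L^1\}$. To norm it, use the convex increasing function
$$
A(r)=\begin{cases}-r^2\log r^2,&0\le r\le e^{-3},\\ 3r^2+4e^{-3}r-e^{-6},&r\ge e^{-3},\end{cases}
$$
and its Orlicz space $V$, with norm $\|\varphi\|_V=\inf\{c>0:\int A(|\varphi|/c)\le1\}$. Then $W=H^1\cap V$ is a separable reflexive Banach space with norm $\|\varphi\|_{H^1}+\|\varphi\|_V$. Moreover $\int A(|\varphi|)\le\max(\|\varphi\|_V,\|\varphi\|_V^2)$. See [C, §2].

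For $p\ge1$, let $\mathcal D^p$ be the Banach space of adapted processes on $[0,T]$ with càdlàg paths in $L^2$ and $\mathbb E\sup_t\|u(t)\|^p<\infty$. A *solution* is a process $u\in\mathcal D^2$ that satisfies (E) in the sense of distributions on $\mathbb R^d$, almost surely for all $t$. It is an *$H^1$ solution* if also $\mathbb E\operatorname{ess\,sup}_t\|u(t)\|_{H^1}^2<\infty$.

Constants denoted by $C$ depend only on $d,p,T,\lambda,K$ and $\int_B|z|^2d\nu$.

**Theorem 1.** *Assume* (1) *and let $p\ge2$.*

(a) *For every $u_0\in L^p(\Omega,\mathcal F_0;H^1)$, equation* (E) *has a unique $H^1$ solution $u$. Almost surely $\|u(t)\|=\|u_0\|$ for all $t\in[0,T]$, and*
$$
\mathbb E\sup_{t\le T}\|u(t)\|_{H^1}^p\le C\,\mathbb E\|u_0\|_{H^1}^p .
$$

(b) *If $u_0\in L^p(\Omega,\mathcal F_0;W)$, then almost surely, for all $t\in[0,T]$, we have $u(t)\in W$, equation* (E) *holds in $W'$, and*
$$
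\|u(t)\|_V\le\|u_0\|_V+\Big(2\int_0^t\|\nabla u(s)\|^2ds\Big)^{1/2}. \tag{2}
$$
*Consequently*
$$
\mathbb E\sup_{t\le T}\|u(t)\|_W^p\le C\,\mathbb E\|u_0\|_W^p. \tag{3}
$$

This contains the main theorem of Zhu and Zhai [ZZ, Theorem 1.1]. In their notation $\gamma=(\tilde g_1,\dots,\tilde g_m)$. Their Assumption 2.1 bounds $\tilde g_j$, $(1+s)\tilde g_j'$ and $(1+s^{3/2})\tilde g_j''$ (in absolute value, as it is used there), so it implies (1).

Their solutions are the adapted processes with càdlàg paths in $L^2$ and $\mathbb E\operatorname{ess\,sup}_t\|u(t)\|_W^p<\infty$ that satisfy (E) in $W'$. Part (b) provides such a process. Conversely, any such process is an $H^1$ solution, so (a) gives uniqueness in their class. Indeed, $C_c^\infty\subset W$, and $\sup_t\|u(t)\|$ equals the essential supremum because the paths are right-continuous and almost surely do not jump at $T$.

### 1.2. Earlier results

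Without noise, well-posedness in $W$ is due to Cazenave and Haraux [CH] for $\lambda>0$ and to Hayashi and Ozawa [HO] for both signs. For Gaussian noise, Barbu, Röckner and Zhang [BRZ] treated linear multiplicative noise in $W$. Cui and Sun [CS] treated additive and nonlinear multiplicative noise in weighted Sobolev spaces. For (E), the only earlier proof I know is that of [ZZ].

### 1.3. What is new

As in [HO, ZZ], we regularize the logarithm and prove that the approximations are Cauchy by means of a spatial cutoff. The long parts of the proof in [ZZ] are removed as follows.

1. **The Orlicz bound needs no stochastic calculus.** In [ZZ, Lemma 4.2] the approximate equation is mollified, a spatially continuous version of the stochastic integral is constructed, and Itô's formula is applied at each point to a regularized entropy. Stochastic Fubini and two limits follow. We estimate no entropy of the approximations. We apply the deterministic Lemma 4 to the final solution.

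2. **The $H^1$ bound needs no separate computation.** It is the $L^2$ stability estimate applied to a solution and its translate. This replaces the Itô formula for $\|\nabla u\|^p$ and the gradient estimates for the Marcus flow [ZZ, Lemmas 3.5, 3.6 and Proposition 4.1].

3. **One elementary identity handles both the noise and the logarithm.** The Marcus flow is an explicit rotation, so no Gronwall or Taylor argument along the flow is needed.

4. **The approximations converge in $L^2(\mathbb R^d)$, uniformly in time.** The convergence proved in [ZZ] is local in space. Here the limit inherits càdlàg paths and mass conservation, without weak-$*$ limits or an Itô formula in $W\subset L^2\subset W'$.

The proof also gives somewhat more: the weaker hypothesis (1), the pathwise bound (2), and the linear bound (3). It uses only the $p$-th moment of $u_0$, whereas the entropy estimates in [ZZ], as written, use moments of order $(2+\delta)p$.

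Several ingredients come from earlier work. Inequality (6) below is the Cazenave–Haraux inequality [CH]. Carles, Hayashi and Ozawa [CHO] combined it with translations to propagate $H^s$ regularity in the deterministic equation. The identity $|\Phi(z,y)|=|y|$ is [BLZ, Lemma 3.2], and explicit phase flows are familiar from splitting methods [BCST]. Estimating the entropy by the gradient appears in [BRZ, ZZ], and the noise terms cancel at the end of the computation in [ZZ]. Mollifying a continuity equation and applying Cauchy–Schwarz is standard in optimal transport [AGS, §8.1]. No well-posedness result for a nonlinear Schrödinger equation is used.

## 2. Pointwise inequalities

For $n\in\{1,2,\dots,\infty\}$ put
$$
\ell_n(r)=\max\{-n,\min\{n,\log r^2\}\},\qquad f_n(y)=\lambda\,\ell_n(|y|)\,y,\qquad f_n(0)=0 .
$$
Thus $f_\infty=f$. Let $(\mathrm E_n)$ be equation (E) with $f_n$ in place of $f$. Fix $\sigma=1+1/d$. Then $\sigma\le2$, $H^1\subset L^{2\sigma}$, and $|f_n(y)|\le C(1+|y|^\sigma)$.

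**Lemma 2.** *The function $f_n$ is Lipschitz for $n<\infty$. For $y,y'\in\mathbb C$, $z\in B$ and $1\le n\le k\le\infty$,*
$$
|G(z,y)-G(z,y')|\le C|z|\,|y-y'|,\qquad |b(y)-b(y')|\le C|y-y'|, \tag{4}
$$
$$
|y+G(z,y)|=|y|,\qquad 2\operatorname{Re}\big(\bar y\,b(y)\big)+\int_B|G(z,y)|^2\,\nu(dz)=0, \tag{5}
$$
$$
\big|\operatorname{Im}\big[\overline{(y-y')}\,(f_n(y)-f_n(y'))\big]\big|\le2|\lambda|\,|y-y'|^2, \tag{6}
$$
$$
|f_n(y)-f_k(y)|\le\frac Cn\,(1+|y|^\sigma). \tag{7}
$$

*Proof.* Let $\phi:(0,\infty)\to\mathbb C$ be locally Lipschitz with $r|\phi'(r)|\le a$ almost everywhere. For $0<|y'|\le|y|$,
$$
\phi(|y|)y-\phi(|y'|)y'=\phi(|y|)(y-y')+y'\int_{|y'|}^{|y|}\phi'(r)\,dr. \tag{8}
$$
The last term has modulus at most $a|y-y'|$. For $y'=0$ the identity holds without that term, if $\phi(|y'|)y'$ is read as $0$. In particular, if $\phi$ is bounded, then $y\mapsto\phi(|y|)y$ is Lipschitz with constant $\sup|\phi|+a$.

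Take $\phi=\lambda\ell_n$ and $a=2|\lambda|$. This shows that $f_n$ is Lipschitz for $n<\infty$. It also gives (6) for all $n$, because $\phi$ is real and so the first term on the right of (8) contributes nothing to the imaginary part. Next, (7) follows from $|\ell_n(r)-\ell_k(r)|\le(\log r^2)^2/n$.

The differential equation defining $\Phi$ conserves $|y|$. Hence, with $\theta(r)=z\cdot\gamma(r^2)$ evaluated at $r=|y|$,
$$
\Phi(z,y)=e^{-i\theta}y,\qquad G(z,y)=(e^{-i\theta}-1)y,\qquad H(z,y)=(e^{-i\theta}-1+i\theta)y .
$$
By (1), $|\theta|\le K|z|$ and $r|\theta'|\le2K|z|$. For $\phi=e^{-i\theta}-1$ we have $|\phi|\le|\theta|$ and $|\phi'|=|\theta'|$. For $\phi=e^{-i\theta}-1+i\theta$ we have $|\phi|\le\theta^2$ and $|\phi'|\le|\theta||\theta'|$. So $G(z,\cdot)$ and $H(z,\cdot)$ have Lipschitz constants at most $3K|z|$ and $3K^2|z|^2$. This proves (4).

The first identity in (5) is now clear. Squaring it gives $2\operatorname{Re}(\bar yG)+|G|^2=0$. Since $\operatorname{Re}(\bar yH)=\operatorname{Re}(\bar yG)$, integration in $z$ gives the second. ∎

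## 3. Stability and the continuity equation

### 3.1. Two standard tools

*Itô's formula.* Let $w\in\mathcal D^2$. Let $F$ be progressively measurable with paths in $L^1(0,T;L^2)$, and let $h$ be predictable with $\mathbb E\int_0^T\int_B\|h\|^2d\nu\,ds<\infty$. The equation
$$
dw=(i\Delta w+F)\,dt+\int_Bh\,\tilde N(dt,dz), \tag{9}
$$
understood in distributions and hence in $H^{-2}$, is equivalent to
$$
e^{-it\Delta}w(t)=w(0)+\int_0^te^{-is\Delta}F\,ds+\int_0^t\!\!\int_Be^{-is\Delta}h\,\tilde N(ds,dz). \tag{10}
$$
To see this, apply the Fourier projection onto $\{|\xi|\le r\}$, $r\in\mathbb N$. On its range $\Delta$ is bounded, so the two projected equations are equivalent by the product rule. These projections separate the points of $H^{-2}$.

The right side of (10) is an $L^2$-valued semimartingale, and $e^{-it\Delta}$ is unitary. Itô's formula for the square of a Hilbert norm [M, Theorem 27.2] therefore gives, with $w_-(t)=w(t-)$,
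$$
d\|w\|^2=\Big(2(w,F)+\int_B\|h\|^2d\nu\Big)dt+\int_B\big(\|w_-+h\|^2-\|w_-\|^2\big)\,\tilde N(dt,dz). \tag{11}
$$

*A maximal inequality.* Let $\kappa$ be real and predictable, with $\int_0^T\int_B\kappa^2d\nu\,ds<\infty$ almost surely. For $q>0$,
$$
\mathbb E\sup_{t\le T}\Big|\int_0^t\!\!\int_B\kappa\,d\tilde N\Big|^q\le C_q\,\mathbb E\Big(\int_0^T\!\!\int_B\kappa^2\,d\nu\,ds\Big)^{q/2}+C_q\mathbf 1_{\{q>2\}}\,\mathbb E\int_0^T\!\!\int_B|\kappa|^q\,d\nu\,ds. \tag{12}
$$
This is Lenglart's inequality for $q<2$ [L], Doob's for $q=2$, and Kunita's for $q>2$ [A, Theorem 4.4.23].

### 3.2. The main estimate

For $\varphi\in H^1$ define the current $J(\varphi)=2\operatorname{Im}(\bar\varphi\nabla\varphi)$. Note that $\|J(\varphi)\|_{L^1}\le\|\varphi\|_{H^1}^2$.

**Proposition 3.** *Let $1\le n\le k\le\infty$. Let $u$ solve $(\mathrm E_n)$ and $v$ solve $(\mathrm E_k)$, possibly with different initial data, and put $w=u-v$. Assume one of the following:*

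- *$\zeta\equiv1$ and $k<\infty$, in which case terms containing derivatives of $\zeta$ are omitted;*
- *$\zeta\in C_c^\infty(\mathbb R^d;\mathbb R)$, and $u,v$ are $H^1$ solutions.*

*Then almost surely, for all $t$,*
$$
\|\zeta u(t)\|^2=\|\zeta u(0)\|^2+\int_0^t\!\!\int\nabla(\zeta^2)\cdot J(u)\,dx\,ds. \tag{13}
$$
*If $p\ge1$ and $w\in\mathcal D^p$, then, with $C$ independent of $n,k,\zeta$,*
$$
\mathbb E\sup_{t\le T}\|\zeta w(t)\|^p\le C\,\mathbb E\Big(\|\zeta w(0)\|^2+\int_0^T\mathcal R\,ds\Big)^{p/2}, \tag{14}
$$
*where*
$$
\mathcal R=\|\nabla(\zeta^2)\|_{L^\infty}\|w\|_{H^1}^2+\|\zeta(f_n(v)-f_k(v))\|^2 .
$$

*Proof.* The process $\zeta w$ satisfies (9) with
$$
F=-i(2\nabla\zeta\cdot\nabla w+w\Delta\zeta)+i\zeta\big(f_n(u)-f_k(v)\big)+\zeta\big(b(u)-b(v)\big),
$$
$$
h=\zeta\big(G(z,u_-)-G(z,v_-)\big).
$$
By (4), $h$ is square integrable. The paths of $F$ lie in $L^\infty(0,T;L^2)$. In the first case this is because $f_n,f_k$ are Lipschitz, and in the second because $H^1\subset L^{2\sigma}$.

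Put $X=\|\zeta w\|^2$. By (11), $dX=\alpha\,dt+\int_B\kappa\,\tilde N(dt,dz)$, where $\kappa=\|\zeta w_-+h\|^2-\|\zeta w_-\|^2$ and
$$
\begin{aligned}
\alpha={}&\int\nabla(\zeta^2)\cdot J(w)\,dx+2\big(\zeta w,\,i\zeta(f_n(u)-f_k(v))\big)\\
&+\Big[2\big(\zeta w,\,\zeta(b(u)-b(v))\big)+\int_B\|h\|^2d\nu\Big].
\end{aligned}
$$
In $\alpha$ we may replace left limits by values, since they differ at only countably many times.

First take $v=0$, which is a solution. The second term of $\alpha$ vanishes because $f_n(y)$ is a real multiple of $y$. The bracket and $\kappa$ vanish by (5). This proves (13).

For general $v$, write $f_n(u)-f_k(v)=(f_n(u)-f_n(v))+(f_n(v)-f_k(v))$. Use (6) on the first part, Cauchy–Schwarz on the second, and (4) on the noise terms. This gives
$$
\alpha\le CX+\mathcal R,\qquad|\kappa|\le C|z|\,X_- .
$$
Let $q=p/2$, and let $X^*$ be the supremum of $X$ on an interval $[t_0,t_0+\tau]\subset[0,T]$. By (12) and $|z|\le1$,
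$$
\mathbb E(X^*)^q\le C\,\mathbb E\Big(X(t_0)+\int_0^T\mathcal R\,ds\Big)^q+C(\tau^q+\tau^{q/2}+\tau)\,\mathbb E(X^*)^q .
$$
The left side is finite because $w\in\mathcal D^p$. Choose $\tau$ so that $T/\tau$ is an integer and $C(\tau^q+\tau^{q/2}+\tau)\le\frac12$. Absorbing the last term and iterating over $T/\tau$ intervals gives (14). ∎

## 4. Proof of Theorem 1(a)

Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $\zeta_R=\chi(\cdot/R)$, so that $\|\nabla(\zeta_R^2)\|_{L^\infty}\le C/R$.

**Uniqueness.** Let $u,v$ be $H^1$ solutions of (E). Apply (14) with $n=k=\infty$, $\zeta=\zeta_R$ and exponent $2$. Here $\mathcal R\le CR^{-1}\|u-v\|_{H^1}^2$. Letting $R\to\infty$, Fatou's lemma gives
$$
\mathbb E\sup_t\|u(t)-v(t)\|^2\le C\,\mathbb E\|u(0)-v(0)\|^2 .
$$

**Approximate solutions.** Let $n<\infty$. For $v\in\mathcal D^2$, let $\Gamma v\in\mathcal D^2$ be the process $w$ defined by (10) with $w(0)=u_0$, $F=if_n(v)+b(v)$ and $h=G(z,v_-)$. These coefficients are Lipschitz and vanish at $0$. By Doob's inequality and the Itô isometry,
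$$
\mathbb E\sup_{s\le t}\|\Gamma v(s)-\Gamma v'(s)\|^2\le C_n\int_0^t\mathbb E\|v(s)-v'(s)\|^2ds .
$$
Thus an iterate of $\Gamma$ is a contraction, and the fixed point $u_n$ of $\Gamma$ solves $(\mathrm E_n)$. By (13) with $\zeta\equiv1$,
$$
\|u_n(t)\|=\|u_0\|\quad\text{for all }t,\text{ almost surely}. \tag{15}
$$
In particular $u_n\in\mathcal D^p$.

**The $H^1$ bound.** Fix a coordinate vector $e_j$ and put $D_\delta\varphi=(\varphi(\cdot+\delta e_j)-\varphi)/\delta$. For every $\varphi\in L^2$, Plancherel's theorem and Fatou's lemma give
$$
\|D_\delta\varphi\|\le\|\partial_j\varphi\|=\lim_{\delta\to0}\|D_\delta\varphi\|,
$$
where the value $+\infty$ is allowed. Every translate of $u_n$ solves $(\mathrm E_n)$ with the same noise. Hence (14), with $\zeta\equiv1$ and $k=n$, gives
$$
\mathbb E\sup_t\|D_\delta u_n(t)\|^p\le C\,\mathbb E\|D_\delta u_0\|^p\le C\,\mathbb E\|\partial_ju_0\|^p .
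$$
Let $\delta\to0$ and use Fatou's lemma and (15). With $Y_n=\sup_t\|u_n(t)\|_{H^1}$, we obtain
$$
\mathbb E\,Y_n^p\le C\,\mathbb E\|u_0\|_{H^1}^p. \tag{16}
$$
So each $u_n$ is an $H^1$ solution of $(\mathrm E_n)$.

**Convergence.** Let $n\le k<\infty$. Apply (14) with $\zeta=\zeta_R$ and exponent $1$. By (7) and $H^1\subset L^{2\sigma}$,
$$
\mathbb E\sup_t\|\zeta_R(u_n-u_k)\|\le C\,\mathbb E\Big[R^{-1/2}(Y_n+Y_k)+n^{-1}\big(R^{d/2}+Y_k^\sigma\big)\Big].
$$
To control the tails, subtract (13) from the square of (15). Since $(1-\zeta_R)^2\le1-\zeta_R^2$,
$$
\|(1-\zeta_R)u_n(t)\|^2\le\int(1-\zeta_R^2)|u_n(t)|^2dx\le\|u_0\|_{L^2(|x|>R)}^2+CR^{-1}Y_n^2 .
$$
The same holds for $u_k$. As $\sigma\le2\le p$, (16) provides a constant $c$, independent of $n,k,R$, such that for $R\ge1$
$$
\mathbb E\sup_t\|u_n-u_k\|\le c\,\big(R^{-1/2}+n^{-1}R^{d/2}\big)+2\,\mathbb E\|u_0\|_{L^2(|x|>R)} .
$$
Choosing first $R$ and then $n$ large shows that $(u_n)$ is Cauchy in $\mathcal D^1$.

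Let $u$ be the limit, and pass to a subsequence along which $\sup_t\|u_n-u\|\to0$ almost surely. Then (15) holds for $u$. So does (16), by Fatou's lemma and the lower semicontinuity of the $H^1$ norm on $L^2$. Since $\|u_n-u\|\le2\|u_0\|$, dominated convergence gives $u_n\to u$ in $\mathcal D^2$.

**The limit solves (E).** By (4), Doob's inequality and the Itô isometry, the terms containing $b$ and $G$ converge in $\mathcal D^2$. Along a further subsequence they converge almost surely, uniformly in $t$. The term containing $\Delta$ converges in distributions.

For the remaining term, fix $k\le n$. By (7) and $\sigma\le2$,
$$
|f_n(u_n)-f(u)|\le|f_k(u_n)-f_k(u)|+\frac Ck\big(1+|u_n|^2+|u|^2\big).
$$
Since $f_k$ is Lipschitz, almost surely we have, for every ball $Q$,
$$
\limsup_{n\to\infty}\,\sup_t\|f_n(u_n)-f(u)\|_{L^1(Q)}\le\frac Ck\big(|Q|+2\|u_0\|^2\big).
$$
As $k$ is arbitrary, the left side is zero. Thus $u$ solves (E). ∎

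## 5. The Orlicz bound

Identity (13) is the continuity equation $\partial_t|u|^2+\operatorname{div}J(u)=0$. It alone controls the Orlicz norm.

**Lemma 4** (deterministic). *Let $u:[0,T]\to L^2$ belong to $L^2(0,T;H^1)$ and satisfy* (13) *for all $t$ and all real $\zeta\in C_c^\infty$. If $u_0=u(0)\in V$, then $u(t)\in V$ and* (2) *holds for every $t$.*

*Proof.* Put $\Psi(s)=A(\sqrt s)$. Then
$$
\Psi'(s)=\begin{cases}-1-\log s,&0<s\le e^{-6},\\ 3+2e^{-3}s^{-1/2},&s\ge e^{-6}.\end{cases}
$$
So $\Psi\in C^2(0,\infty)$, $\Psi'>0$ and $-1\le s\Psi''(s)\le0$. For $\varepsilon>0$ let $\Psi_\varepsilon(s)=\Psi(s+\varepsilon)-\Psi(\varepsilon)$. On $[0,\infty)$ this function has bounded first and second derivatives, and $s|\Psi_\varepsilon''(s)|\le1$. Also $\Psi_\varepsilon(0)=0$, and $0\le\Psi_\varepsilon\uparrow\Psi$ as $\varepsilon\downarrow0$.

Take a mollifier $\eta=\zeta^2$, with real $\zeta\in C_c^\infty$ and $\int\eta=1$. Set
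$$
\rho=\eta*|u|^2,\qquad j=\eta*J(u).
$$
Apply (13) to $\zeta(x-\cdot)$. For each $x$, it says that $\rho(\cdot,x)$ is absolutely continuous and $\partial_t\rho=-\operatorname{div}j$. Since $\nabla\rho+ij=2\,\eta*(\bar u\nabla u)$, Cauchy–Schwarz gives
$$
|\nabla\rho\cdot j|\le\tfrac12|\nabla\rho+ij|^2\le2\rho\;\big(\eta*|\nabla u|^2\big).
$$
We have $j\in L^1(0,T;W^{1,1})$, and $\Psi_\varepsilon'(\rho)$ is bounded with bounded spatial gradient. So we may use Fubini's theorem and integrate by parts:
$$
\begin{aligned}
\int\Psi_\varepsilon(\rho(t))\,dx-\int\Psi_\varepsilon(\rho(0))\,dx
&=-\int_0^t\!\!\int\Psi_\varepsilon'(\rho)\operatorname{div}j\,dx\,ds\\
&=\int_0^t\!\!\int\Psi_\varepsilon''(\rho)\,\nabla\rho\cdot j\,dx\,ds\;\le\;\beta^2,
\end{aligned}
$$
where $\beta=\big(2\int_0^t\|\nabla u\|^2ds\big)^{1/2}$.

Let $\eta$ run through an approximate identity. Then $\rho\to|u|^2$ in $L^1$ at times $0$ and $t$, so the left side converges because $\Psi_\varepsilon$ is Lipschitz. Then let $\varepsilon\downarrow0$. Monotone convergence gives
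$$
\int A(|u(t)|)\,dx\le\int A(|u_0|)\,dx+\beta^2. \tag{17}
$$

The hypotheses of the lemma are preserved when $u$ is divided by a positive constant. Take $a>\|u_0\|_V$ and apply (17) to $u/(a+\beta)$. Since $A$ is convex and $A(0)=0$,
$$
\int A\Big(\frac{|u(t)|}{a+\beta}\Big)dx\le\frac a{a+\beta}\int A\Big(\frac{|u_0|}a\Big)dx+\Big(\frac\beta{a+\beta}\Big)^2\le1 .
$$
Hence $\|u(t)\|_V\le a+\beta$. Let $a\downarrow\|u_0\|_V$. ∎

**Proof of Theorem 1(b).** Let $u$ be the solution from part (a). By Proposition 3 it satisfies (13) almost surely for each real $\zeta\in C_c^\infty$. Both sides of (13) are continuous in $\zeta$ for the norm $\|\zeta\|_{L^\infty}+\|\nabla\zeta\|_{L^\infty}$, in which $C_c^\infty$ is separable. So one null set serves for all $\zeta$, and Lemma 4 gives (2). Therefore
$$
\sup_t\|u(t)\|_W\le\|u_0\|_V+(1+\sqrt{2T})\sup_t\|u(t)\|_{H^1},
$$
and (3) follows from part (a). The suprema are measurable because these norms are lower semicontinuous on $L^2$ and the paths are right-continuous in $L^2$.

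It remains to read (E) in $W'$. This rests on two standard properties of $W$ (compare [C, §2]), whose short proofs we include.

*First, $f$ maps bounded subsets of $W$ to bounded subsets of $W'$.* Put $M(r)=A(r)+r^{2\sigma}$. Then $r^2|\log r^2|\le CM(r)$, and $M(r)/r$ is increasing by convexity. Hence
$$
|f(y)|\,|y'|\le C\big(M(|y|)+M(|y'|)\big).
$$
The claim follows because $\int M(|\varphi|)$ is bounded on bounded subsets of $W$.

*Second, $C_c^\infty$ is dense in $W$.* For $\varphi\in W$, dominated convergence gives $\zeta_R\varphi\to\varphi$ in $H^1$ and in $V$. The mollifications of $\zeta_R\varphi$ converge to it in $H^1$. They also converge in $V$, because their supports lie in a fixed ball and $A(r)\le C(r+r^2)$.

By the first property, $s\mapsto f(u(s))$ is almost surely bounded in $W'$. It is weakly measurable, so it is Bochner integrable, $W$ being separable and reflexive. All other terms of (E) lie in $H^{-1}\subset W'$. Thus both sides of (E) are elements of $W'$. They agree on $C_c^\infty$, so by the second property they are equal. ∎
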